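\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Generic well-posedness of Filippov systems\\ and their regularizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A piecewise smooth differential equation may have several forward solutions, and the limit of a regularization may then depend on how the switch is modelled. We determine when nonuniqueness affects a set of initial conditions of positive measure. For a $C^r$-generic system with one switching manifold, in any dimension and for any $1\le r\le\infty$, we prove that solutions are forward unique for almost every initial condition if and only if the system has no funnel point. A funnel point is a two-fold at which the sliding flow has an attracting node whose weak direction lies in the sliding region, and it is detected by explicit inequalities on first derivatives. In the absence of funnel points, almost every orbit consists of locally finitely many smooth arcs, and smoothing, hysteresis and delay all converge to it. In their presence, almost every orbit keeps these properties until it reaches their closure. If $r\le2$, or if the phase space has dimension at most four, it can only end at a funnel point itself. The proofs combine a blowup of the two-folds, a volume estimate for orbits with accumulating switches, and random perturbations on several scales.
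\end{abstract}

\tableofcontents

\section{Introduction}

We study piecewise smooth (PWS) systems
\begin{equation}\label{pws}
\dot z=\begin{cases}Z_+(z),&y>0,\\ Z_-(z),&y<0,\end{cases}\qquad z=(x,y)\in\R^n\times\R,\quad n\ge1,
\end{equation}
with $Z_\pm=(X_\pm,Y_\pm)$ and switching manifold $\Sigma=\{y=0\}$. Write
\[
Z(z,p)=(X(z,p),Y(z,p))=pZ_+(z)+(1-p)Z_-(z).
\]
A \emph{Filippov solution} \cite{Fil} is an absolutely continuous curve with $\dot z=Z(z,p(t))$ almost everywhere, where $p(t)\in[0,1]$ is measurable, equal to $1$ for $y>0$ and equal to $0$ for $y<0$.

Filippov solutions need not be forward unique. The usual response is to regularize \eqref{pws}, that is, to model the switch in more detail. In smoothing \cite{ST}, one puts $p=\phi(y/\epsilon)$, where $\phi$ increases from $0$ to $1$. In hysteresis, the switch takes place at $y=\pm\alpha$. Bonet, Seara, Fossas and Jeffrey \cite{BSFJ} combined the two in the model
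\begin{equation}\label{model}
\dot z=Z(z,p),\qquad \epsilon|\alpha|\,\dot p=\phi\left(\frac{y+\alpha p}{\epsilon|\alpha|}\right)-p .
\end{equation}
Kristiansen \cite{K} analyzed \eqref{model} by blowup. He showed that it reproduces Filippov's vector-field along stable sliding, and that near a grazing cycle it behaves like smoothing in one parameter regime and like hysteresis \cite{BS} in another. These works treat one configuration at a time. Behind them lies a more basic question: \emph{for a typical PWS system and a typical initial condition, does \eqref{pws} determine the motion, or is a model of the switch needed?}

One obstruction is well known. At a two-fold, where both $Z_\pm$ are tangent to $\Sigma$, an open set of orbits can be funnelled into a point from which there are many continuations. This goes back to Filippov \cite{Fil} and Teixeira \cite{T}. It was studied in detail by Colombo and Jeffrey \cite{CJ1,CJ2}, also in higher dimensions, and Kristiansen and Hogan \cite{KH} resolved one case by smoothing. What has been missing is a converse, showing that there are no other obstructions.

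On surfaces, the generic behaviour is described in \cite{BPS}. In three dimensions, the generic singularities and their one-parameter unfoldings have been classified \cite{GT,ETT}. No such classification is available in general; see \cite{CBHJ} for a survey of the difficulties. As $n$ grows, tangencies of arbitrarily high order become persistent. Their high codimension does not show that typical orbits miss them, because sliding collapses volume, and the two-folds themselves have codimension three. Switching times may also accumulate, which in the related setting of optimal control is a persistent phenomenon \cite{Kup}. Uniqueness, and the absence of such accumulation, have been established for special classes, such as piecewise affine systems \cite{TC}, bounded-confidence models \cite{PR} and refracting systems near invisible tangencies \cite{Sim}. The theory of flows of $BV$ vector-fields \cite{Amb} does not apply, since the divergence of \eqref{pws} has a singular part on $\Sigma$.

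Here we prove the converse, in every dimension and in every class of smoothness:
\begin{quote}
\emph{A generic Filippov system is well-posed for almost every initial condition if and only if it has no two-fold funnel.}
\end{quote}
In the well-posed case, almost every orbit only crosses $\Sigma$ transversally, enters sliding transversally, and leaves sliding at visible folds. Moreover, on compact time intervals all the standard regularizations converge to it. This includes \eqref{model}, for both signs of $\alpha$ and with no relation between $\epsilon$ and $\alpha$.

We also describe generic systems that do have funnels. In the classes $C^1$ and $C^2$ in all dimensions, and in every class up to dimension four, almost every orbit is regular until it is captured by a nondegenerate two-fold. In the remaining cases we obtain the same conclusion up to one further alternative, which we have not excluded: the orbit may end at a degenerate limit of funnel points.

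\subsection{Overview}
In Section~\ref{s2} we define regular orbits and funnel points and collect their elementary properties. The main results for arbitrary smoothness are Theorems~\ref{main1} and~\ref{main2} in Section~\ref{s3}. We derive them from a lemma on null sets, which is proved in Section~\ref{s4}. In Section~\ref{s5} we remove the additional alternative in the classes $C^1$ and $C^2$, see Theorem~\ref{main3}. Section~\ref{s6} contains a discussion.

\section{Regular orbits and funnels}\label{s2}

\subsection{Notation}
For $1\le r\le\infty$, let $\cX^r$ be the Fr\'echet space of pairs $Z=(Z_+,Z_-)$ of $C^r$ vector-fields on $\R^{n+1}$, with the topology of $C^r$ convergence on compact sets. A property is \emph{generic} if it holds on a countable intersection of open and dense sets. \emph{Null} means of Lebesgue measure zero, and $c,C$ denote positive constants. We put
\[
q=\begin{pmatrix}q_1\\q_2\end{pmatrix}=\begin{pmatrix}Y_-\\-Y_+\end{pmatrix},\qquad
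M=(m_{ij})=\big(Dq\,Z_+,\;Dq\,Z_-\big),\qquad e_p=\begin{pmatrix}p\\1-p\end{pmatrix}.
\]
Thus $M(z)$ is a $2\times2$ matrix, and along any Filippov solution
\begin{equation}\label{qdot}
\dot q=M(z)e_p .
\end{equation}
The stable sliding region and the set of double tangencies are
\[
\Sigma_{sl}=\{y=0,\ q_1>0,\ q_2>0\},\qquad T=\{y=0,\ q=0\}.
\]
Reflecting $y$ and interchanging $Z_+$ and $Z_-$ interchanges the indices $1$ and $2$. We use this symmetry freely.

\subsection{Regular orbits}
A \emph{$+$arc} is a piece of a solution in $y>0$. On it, $\dot y=-q_2$ and $\ddot y=-m_{21}$. A \emph{$-$arc} is a piece in $y<0$, where $\dot y=q_1$ and $\ddot y=m_{12}$. A \emph{sliding arc} is a piece in $\Sigma_{sl}$, where $p=q_1/(q_1+q_2)$.

\begin{definition}
A Filippov solution starting at $z_0\notin\Sigma$ or $z_0\in\Sigma_{sl}$ is \emph{regular} if on each compact time interval it consists of finitely many arcs, with junctions of the following types:
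\begin{itemize}[nosep]
\item a \emph{crossing} from a $\pm$arc to a $\mp$arc, at a point with $q_1q_2<0$;
\item an \emph{entry} from a $\pm$arc to a sliding arc, at a point of $\Sigma_{sl}$;
\item an \emph{exit} from a sliding arc to a $+$arc, at a point with $q_2=0<q_1$ and $m_{21}<0$, or to a $-$arc, at a point with $q_1=0<q_2$ and $m_{12}<0$.
\end{itemize}
The \emph{orbit} of $z_0$ is the maximal regular solution $z:[0,t^*)\to\R^{n+1}$. If $t^*=\infty$, or if $|z(t)|\to\infty$ as $t\to t^*$, we call it \emph{globally regular}. Otherwise $z(t)$ has a limit $z^*$ as $t\to t^*$, and we say that the orbit \emph{breaks down at} $z^*$.
\end{definition}

Notice that an orbit does not meet $T$ before time $t^*$. To treat all regularizations at once, we use the following notion.

\begin{definition}
For $\delta\ge0$, a \emph{$\delta$-solution} is an absolutely continuous curve $w$ with
\[
\dot w=Z(w,\tilde p(t))+f(t),\qquad \int|f|\,dt\le\delta ,
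\]
where $\tilde p(t)\in[0,1]$ equals $1$ when $y>\delta$ and $0$ when $y<-\delta$.
\end{definition}

The next lemma is a quantitative form of Filippov's uniqueness argument \cite[\S10]{Fil}.

\begin{lemma}\label{stab}
Let $Z\in\cX^1$ and $t_1<t^*$. There is a $C$ such that, for all small $\delta\ge0$, every $\delta$-solution with $|w(0)-z_0|\le\delta$ satisfies $|w(t)-z(t)|\le C\delta$ for $t\le t_1$. In particular, the Filippov solution is forward unique from every point of the orbit, up to time $t^*$.
\end{lemma}

\begin{proof}
By compactness, it suffices to prove the estimate on a short interval around any given time, starting from an arbitrary time in that interval. Put $\Delta=w-z$. Away from $\Sigma$ we use Gronwall's inequality.

Near a crossing, say upwards, both curves follow $Z_-$ until $z$ reaches $y=0$ or $w$ reaches $y=-\delta$. At that time $\Delta=\mathcal O(\delta)$. Since $Y_\pm\ge c$, after a further time $\mathcal O(\delta)$ both curves lie in $y>\delta$ and stay there. They therefore follow different vector-fields only for a time $\mathcal O(\delta)$.

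At all other points of the orbit on $\Sigma$ we have $\rho:=Y_--Y_+>0$. The vector $\beta(t)=\rho^{-1}(Z_--Z_+)(z(t))$ is Lipschitz in $t$ and has $y$-component $1$, and
\[
\dot\Delta=(p-\tilde p)\rho\beta+\mathcal O(|\Delta|)+f .
\]
Let $\Delta_y$ be the $y$-component of $\Delta$. The first term drops out of the derivative of $\Delta-\Delta_y\beta$. Moreover, $\Delta_y>\delta$ implies $\tilde p\ge p$, and $\Delta_y<-\delta$ implies $\tilde p\le p$. Hence $E=|\Delta-\Delta_y\beta|+\max\{|\Delta_y|-\delta,0\}$ satisfies $\dot E\le C(E+\delta+|f|)$, and Gronwall's inequality applies.
\end{proof}

\begin{remark}\label{regs}
On compact sets and bounded time intervals, hysteresis of width $\alpha$ gives $\alpha$-solutions, and delayed or sampled switching with step $h$ gives $\mathcal O(h)$-solutions. Suppose, as in \cite{K}, that $1-\phi(s)$ and $\phi(-s)$ are $\mathcal O(s^{-k})$ as $s\to\infty$. Then smoothing gives $\delta$-solutions with $\delta=\mathcal O(\epsilon^{k/(k+1)})$.

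For \eqref{model} with $p(0)\in[0,1]$, put $\eta=\epsilon|\alpha|$ and $\sigma=\eta^{k/(k+1)}$. If $y(t)>|\alpha|+2\sigma$, then $y+\alpha p>\sigma$ during the preceding time $c\sigma$, or since time $0$. Consequently
\[
1-p(t)\le C(\eta/\sigma)^k+e^{-c\sigma/\eta}+e^{-t/\eta},
\]
and similarly for $y<0$. So \eqref{model} gives $\delta$-solutions with $\delta=\mathcal O(|\alpha|+(\epsilon|\alpha|)^{k/(k+1)})$.
\end{remark}

\begin{lemma}\label{pers}
If $z_0\notin\Sigma$ and $t_1<t^*(Z,z_0)$, then $t_1<t^*$ for all nearby data in $\cX^1\times\R^{n+1}$. The orbit on $[0,t_1]$ depends continuously on the data. If $t_1$ is not a junction time, the junctions keep their types and their times vary continuously.
\end{lemma}

\begin{proof}
Each arc ends at a simple zero of $y$, $q_1$ or $q_2$. Each $\pm$arc leaves $\Sigma$ with $\dot y\ne0$ or with $\dot y=0\ne\ddot y$. These conditions involve only first derivatives of $Z$, persist under perturbation, and prevent additional junctions near the given ones. The result follows by induction over the arcs.
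\end{proof}

In view of this lemma, the sets and events that occur below are Borel.

\subsection{A blowup of the double tangencies}
On $\Sigma_{sl}$, the sliding vector-field is $F/\rho$, where
\[
F=q_1X_++q_2X_-,\qquad \rho=q_1+q_2 .
\]
The desingularized field $F$ is defined on all of $\Sigma$ and vanishes on $T$. We blow up $T$ by writing $q=\rho e_p$. By \eqref{qdot}, the flow of $F$ satisfies
\begin{equation}\label{blow}
\rho'=\rho\,\ell(z,p),\qquad p'=\psi(z,p),
\end{equation}
where $\ell=(1,1)M(z)e_p$ and $\psi=(1-p,-p)M(z)e_p$. In the original time, $\dot\rho=\ell$ and $\rho\dot p=\psi$.

The function $\psi(z,\cdot)$ is a polynomial of degree at most two, and it vanishes at $p$ precisely when $e_p$ is an eigenvector of $M(z)$. If $\lambda$ is the corresponding eigenvalue and $\tilde\lambda$ is the other one, then
\begin{equation}\label{eig}
\ell(z,p)=\lambda,\qquad \partial_p\psi(z,p)=\tilde\lambda-\lambda .
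\end{equation}

\begin{lemma}\label{dir}
Suppose that a sliding arc converges to $z^*\in T$ in finite time. Then either $M(z^*)=\lambda I$ with $\lambda\le0$, or $p(t)\to p^*\in[0,1]$, where $M(z^*)e_{p^*}=\lambda e_{p^*}$ and $\lambda\le0$.
\end{lemma}

\begin{proof}
If $M(z^*)$ is not scalar, then $\psi(z^*,\cdot)$ has at most two zeros. Any other value of $p$ can be crossed in only one direction at late times. Hence $p(t)$ has a limit $p^*$. Since $\rho\le C(t^*-t)$, we have $\int dt/\rho=\infty$, which forces $\psi(z^*,p^*)=0$. In both cases $\dot\rho\to\lambda$, and $\lambda\le0$ because $\rho$ is positive and tends to zero.
\end{proof}

\begin{definition}
Let $\cF$ be the open set of matrices with $m_{12}m_{21}\ne0$ that have real eigenvalues $\tilde\lambda<\lambda<0$ and an eigenvector $e_{p^*}$ for $\lambda$ with $0<p^*<1$. A \emph{funnel point} is a point $z\in T$ with $M(z)\in\cF$. An orbit is \emph{captured} if it breaks down at a funnel point along a final sliding arc on which $p(t)\to p^*$.
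\end{definition}

Explicitly, $M\in\cF$ if and only if $\tr M<0<\det M$, $(\tr M)^2>4\det M$, and one of the following holds:
\[
m_{12},m_{21}>0;\qquad m_{21}<0<m_{12},\ m_{11}<m_{22};\qquad m_{12}<0<m_{21},\ m_{22}<m_{11}.
\]
The first case is an invisible two-fold, and the other two are visible-invisible two-folds. The closure $\overline\cF$ consists of the matrices with real eigenvalues $\tilde\lambda\le\lambda\le0$ and an eigenvector $e_{p^*}$ for $\lambda$ with $0\le p^*\le1$. To see that such a matrix is a limit of matrices in $\cF$, write it in triangular form and perturb the eigenvector and the diagonal.

The following facts are essentially known, see \cite{CJ1,CJ2}. We include the proof because we need them in the class $C^1$.

\begin{lemma}\label{fun}
Funnel points persist under perturbations in $\cX^1$, and being captured is an open condition on $(Z,z_0)\in\cX^1\times(\R^{n+1}\setminus\Sigma)$. If $Z$ has a funnel point, then a nonempty open set of initial conditions is captured. Infinitely many Filippov solutions start at each funnel point.
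\end{lemma}

\begin{proof}
At a funnel point $z^*$, the matrix $M=D_xq\,(X_+,X_-)$ is invertible. So $q|_\Sigma$ is a submersion there, and the point persists.

By \eqref{eig}, there is an interval $J=[p_-,p_+]\subset(0,1)$ around $p^*$ such that
\[
\ell\le-c\ \text{ and }\ \partial_p\psi<0\ \text{ on }J,\qquad \psi(z,p_-)>0>\psi(z,p_+),
\]
for all $z$ near $z^*$ and all nearby systems. A sliding arc that starts close to $z^*$ in the wedge $\{\rho>0,\ p\in J\}$ stays in the wedge and reaches $T$ within time $\rho/c$. By Lemma~\ref{dir} it is captured. Together with Lemma~\ref{pers}, this proves openness. The wedge has interior points in $\Sigma$, and points just above these flow into it.

Finally, the stable manifold of $z^*$ for $F$ is tangent to the span of $X_\pm(z^*)$, so $q$ is a coordinate system on it. Choose a point on it with $p=p^*$ and $\rho<0$ small. Its $F$-orbit converges to $z^*$ within the opposite wedge $\{\rho<0,\ p\in J\}$. There $F/\rho=X(z,p)$ and $Y(z,p)=0$, while the division by $\rho$ reverses time. Since $\dot\rho\le-c$, we obtain a Filippov solution that leaves $z^*$ and slides in the region $Y_+>0>Y_-$. It can leave $\Sigma$ at any later time.
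\end{proof}

\section{Main results in the case of arbitrary smoothness}\label{s3}

\begin{thm}\label{main1}
Let $n\ge1$ and $1\le r\le\infty$. For a generic $Z\in\cX^r$, the following statements are equivalent.
\begin{enumerate}[nosep]
\item $Z$ has no funnel point.
\item The orbit of almost every $z_0$ is globally regular.
\item For almost every $z_0$, the Filippov solution starting at $z_0$ is forward unique.
\item For almost every $z_0$ and every Filippov solution $z:[0,t_1]\to\R^{n+1}$ starting at $z_0$, all $\delta$-solutions with $|w(0)-z_0|\le\delta$ satisfy $\sup|w-z|=\mathcal O(\delta)$ as $\delta\to0$.
\end{enumerate}
\end{thm}

Genericity cannot be dropped. The planar system $Z_\pm=(1,\pm x)$ has no funnel point, but an open set of orbits slides into the origin, where uniqueness is lost.

Theorem~\ref{main1} follows from a description of almost every orbit, which holds whether or not there are funnel points. Let $W$ be the set of $2\times2$ matrices that are nilpotent or have a vanishing row. It is algebraic of codimension two. Put
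\[
S=\{z\in T:\ M(z)\in W\cap\overline\cF\}.
\]

\begin{thm}\label{main2}
Let $n\ge1$ and $1\le r\le\infty$. For a generic $Z\in\cX^r$, the orbit of almost every $z_0$
\begin{enumerate}[label=(\alph*),nosep]
\item is globally regular, or
\item is captured by a funnel point, or
\item breaks down at a point of $S$.
\end{enumerate}
Moreover, every point of $S$ is a limit of funnel points, and $S$ is empty if $n\le3$.
\end{thm}

We call an orbit \emph{exceptional} if it satisfies none of (a)--(c). In Section~\ref{s31} we show that exceptional orbits end in a null set. This alone is not sufficient, since sliding can map a set of positive measure into a null set. In Section~\ref{s32} we therefore use a random perturbation to move orbits off this set. A Baire argument in Section~\ref{s33} completes the proof.

\subsection{Nondegenerate systems}\label{s31}

\begin{assumption}\label{nd}
The system $Z$ belongs to $\cX^\infty$ and satisfies the following.
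\begin{enumerate}[label=(N\arabic*),nosep]
\item Zero is a regular value of the restrictions of $q_1$, $q_2$ and $q$ to $\Sigma$.
\item $X_+$ and $X_-$ are linearly independent at every point of $T$.
\item At every point of $\Sigma$, $Y_\pm$ vanishes to at most finite order along the flow of $Z_\pm$.
\item The zero set of $m_{12}m_{21}\big((\tr M)^2-4\det M\big)$ is null in $T$, and $S=\emptyset$ if $n\le3$.
\end{enumerate}
\end{assumption}

We call such systems \emph{nondegenerate}.

\begin{lemma}\label{thom}
For every $Z\in\cX^\infty$, the system $Z+P$ is nondegenerate for almost every pair $P$ of polynomial vector-fields of degree at most $n$.
\end{lemma}

\begin{proof}
(N1) follows from Sard's theorem. For fixed $x$, the $n$-jet of $Z+P$ at $(x,0)$ is an affine bijective function of $P$. Consider a semialgebraic set of jets of codimension $k$. By parametric transversality, for almost every $P$ the points $x$ at which the jet lies in this set form a countable union of manifolds of dimension at most $n-k$.

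The failure of (N2) has codimension $2+(n-1)$. So do the equations
\[
Y_+=Z_+Y_+=\dots=Z_+^nY_+=0,
\]
where $Z_+$ acts as a derivation. Indeed, $Z_+=0$ has codimension $n+1$, and for $Z_+\ne0$ each equation involves a new derivative of $Y_+$. This gives (N2) and (N3). Where $X_\pm$ are independent, $(q,M)$ is a submersion on the jet space. The two sets in (N4) therefore correspond to codimensions three and four.
\end{proof}

\begin{lemma}\label{null}
Suppose that Assumption~\ref{nd} holds.
\begin{enumerate}[label=(\roman*),nosep]
\item An exceptional orbit has only finitely many entries and exits.
\item Let $N$ be the set of points whose orbit is exceptional and has no entries or exits. Then $N$ is null in $\R^{n+1}$, and $N\cap\Sigma$ is null in $\Sigma$.
\end{enumerate}
\end{lemma}

The proof is postponed to Section~\ref{s4}.

\subsection{A random perturbation}\label{s32}
We use a random series, in the spirit of the theory of prevalence \cite{HSY}. For each \emph{scale} $\tau\in\{2^{-j}:j\in\mathbb N\}$, let $\mathcal B_\tau$ be the family of closed balls $B$ of radius $\tau$ with centers $c_B\in\frac{\tau}{n+1}\mathbb Z^{n+1}$. Their interiors cover $\R^{n+1}$, and the doubled balls $2B$ have bounded overlap. Fix a smooth function $\chi\ge0$ that equals $1$ on the unit ball and is supported in the open ball of radius $2$. Define
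\begin{equation}\label{Theta}
\Theta(z)=a_*P(z)+\sum_\tau a_\tau\sum_{B\in\mathcal B_\tau}\chi\Big(\frac{z-c_B}{\tau}\Big)\,\theta_B\Big(\frac{z-c_B}{\tau}\Big).
\end{equation}
Here $P$ is as in Lemma~\ref{thom}, and each $\theta_B$ is a pair of affine vector-fields, which we identify with its vector of coefficients. All coefficients are independent and uniformly distributed in $[-1,1]$. The \emph{amplitudes} $a_*,a_\tau$ are arbitrary positive numbers with $a_\tau=\mathcal O(\tau^k)$ for every $k$. The term of scale $\tau$ has $C^k$-norm at most $C_ka_\tau\tau^{-k}$, so $\Theta\in\cX^\infty$.

\begin{proposition}\label{kick}
For every $Z\in\cX^\infty$, every choice of amplitudes and every $z_0\notin\Sigma$, the orbit of $z_0$ for $Z+\Theta$ is almost surely not exceptional.
\end{proposition}

\begin{proof}
By Lemma~\ref{thom}, $Z+\Theta$ is almost surely nondegenerate. Fix such an outcome and suppose that the orbit is exceptional. It is then injective, since otherwise it would be eventually periodic by Lemma~\ref{stab}, and $t^*=\infty$.

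By Lemma~\ref{null}(i), we can choose rational times $t_1<t_2$ inside a single arc, such that $z(t_2)\in N$. Choose $\bar t\in(t_1,t_2)$ with $z(\bar t)\ne z^*$, and a ball $B\in\mathcal B_\tau$ containing $z(\bar t)$. For small $\tau$,
\begin{equation}\label{avoid}
2B\ \text{ is disjoint from }\ z([0,t_1])\cup z([t_2,t^*))\cup\{z^*\}.
\end{equation}
Now vary $\theta_B$ by adding the same constant vector $v$ to both of its vector-fields. If the arc is a sliding arc, we take $v$ tangent to $\Sigma$; this leaves $q$ unchanged and adds the same term to the sliding vector-field. The derivative of $z(t_2)$ in this direction is
\[
a_\tau\int_{t_1}^{t_2}\chi\Big(\frac{z(t)-c_B}{\tau}\Big)\Psi(t_2,t)\,v\,dt,
\]
where $\Psi$ is the linearized flow along the arc. By injectivity, the support of the integrand shrinks to $\bar t$ as $\tau\to0$. For small $\tau$, the map $\theta_B\mapsto z(t_2)$ is therefore a submersion at the given outcome. Its target is $\R^{n+1}$ for a $\pm$arc and $\Sigma$ for a sliding arc.

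Let $E(B,t_1,t_2)$ be the event that the system is nondegenerate, $[t_1,t_2]$ lies inside one arc, $z(t_2)\in N$, \eqref{avoid} holds, and this map is a submersion. There are countably many such events, so it suffices to show that each has probability zero.

Fix all coefficients except $\theta_B$, and let $\theta^0$ be a value for which the event occurs. Let $N^0$ be the set $N$ of the corresponding system. If the event also occurs for another value $\theta$, then by \eqref{avoid} the two systems agree near the closure of the orbit of $z(t_2;\theta)$. Hence $z(t_2;\theta)\in N^0$. By Lemma~\ref{null}(ii) and the submersion property, such values form a null set near $\theta^0$. So the whole section of the event is null, and Fubini's theorem completes the proof.
\end{proof}

\subsection{Completing the proofs of Theorems~\ref{main1} and~\ref{main2}}\label{s33}
Let $\mu$ be the standard Gaussian measure on $\R^{n+1}$. For $R>0$ and $t\ge0$, let $\cG(R,t)$ be the set of $(Z,z_0)\in\cX^1\times(\R^{n+1}\setminus\Sigma)$ such that
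\[
t^*>t,\quad\text{or the orbit contains a point with }|z|>R,\quad\text{or the orbit is captured.}
\]
Let $\cG^j$ be the union of $\cG(j,j)$ with the set of data whose orbit contains a point where
\begin{equation}\label{near}
|y|+|q|+\dist(M,W\cap\overline\cF)<1/j .
\end{equation}
These sets are open by Lemmas~\ref{pers} and~\ref{fun}. We denote their sections at $Z$ by a subscript. By Fatou's lemma, the measures of these sections are lower semicontinuous functions of $Z$.

\begin{proof}[Proof of Theorem~\ref{main2}]
The set $\mathcal O_j=\{Z\in\cX^r:\mu(\cG^j_Z)>1-2^{-j}\}$ is open. Every orbit that is not exceptional gives a point of $\cG^j$. Proposition~\ref{kick} with small amplitudes, together with Fubini's theorem, therefore shows that $\mathcal O_j$ is dense.

Let $Z\in\bigcap_j\mathcal O_j$. By the Borel--Cantelli lemma, almost every $z_0$ belongs to $\cG^j_Z$ for all large $j$. If its orbit breaks down and is not captured, then it meets the set \eqref{near} for all large $j$. The closure of the orbit is compact, so it contains a point of $S$. This point must be $z^*$, because the orbit does not meet $T$ earlier.

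Next, let $B\subset\Sigma$ be an open ball with rational center and radius. The set of systems that have a funnel point in $B$ or satisfy $S\cap\overline B=\emptyset$ is open. To see that it is dense, consider a nondegenerate system with a point $(x^*,0)\in S\cap\overline B$. After a small translation, this point lies in $B$. By (N2), adding small linear functions of $x-x^*$ to $Y_\pm$ produces any prescribed small change of $M(x^*,0)$, so we can move this matrix into $\cF$. Intersecting over all $B$, we find that generically every point of $S$ is a limit of funnel points.

Finally, for $n\le3$ the condition $S\cap\{|z|\le j\}=\emptyset$ is open, and it is dense by Lemma~\ref{thom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $Z$ satisfy the conclusions of Theorem~\ref{main2}. If there is no funnel point, then $S=\emptyset$, so 1 implies 2. Lemma~\ref{stab} shows that 2 implies 4. A Filippov solution is a $\delta$-solution for every $\delta$, so 4 implies 3. By Lemma~\ref{fun}, 3 implies 1.
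\end{proof}

\section{Proof of Lemma~\ref{null}}\label{s4}

Throughout this section, $Z$ is nondegenerate and we consider an exceptional orbit, which breaks down at $z^*\notin S$. We write $m_{ij}^*=m_{ij}(z^*)$. \emph{Late} means sufficiently close to $t^*$, and $o(1)$ refers to the limit $t\to t^*$.

\subsection{Analysis of accumulating junctions}
The main observation is that an exceptional orbit with infinitely many junctions eventually stops sliding and does not contract volume.

\begin{lemma}\label{zeno}
Suppose that the orbit has infinitely many $+$arcs. Then $q_2(z^*)=0$, and every late $+$arc begins at a crossing. If such an arc has duration $s$, then
\begin{equation}\label{ratio}
|\dot y(\mathrm{start})|\ge(1-Cs)\,|\dot y(\mathrm{end})| .
\end{equation}
\end{lemma}

\begin{proof}
A late $+$arc starts with $q_1>0\ge q_2$ and ends with $q_2>0$, and along it $\dot q_2=m_{21}$. Hence $q_2(z^*)=0$, $q_1(z^*)\ge0$ and $m_{21}^*\ge0$. If we parametrize the arc by $t\in[0,s]$, then $y(0)=y(s)=0$ and $\ddot y=-m_{21}$ give
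\begin{equation}\label{ident}
|\dot y(s)|=\frac1s\int_0^st\,m_{21}\,dt,\qquad
|\dot y(0)|-|\dot y(s)|=-\frac1s\int_0^st(s-t)\,\dot m_{21}\,dt .
\end{equation}
If $m_{21}^*>0$, then no late $+$arc begins at an exit, and \eqref{ratio} follows from \eqref{ident}. We therefore assume from now on that $m_{21}^*=0$.

Let $\varphi$ be the flow of $Z_+$, and put
\[
\sigma=t^*-t,\qquad u=\int_t^{t^*}(1-p)\,dt',\qquad \zeta(t)=\varphi^{-\sigma}(z^*).
\]
Notice that $u\le\sigma$ and that $u$ is constant along $+$arcs. The derivative of $\varphi^{\sigma}(z(t))$ with respect to $t$ is $(1-p)D\varphi^\sigma(Z_--Z_+)$. Integrating, we find
\[
z(t)=\zeta(t)-u\,(Z_--Z_+)(z^*)+o(u).
\]
By (N3), $q_2(\zeta(t))=\gamma\sigma^k+\mathcal O(\sigma^{k+1})$ for some $\gamma\ne0$ and $k\ge2$. Since $Dq_2(Z_--Z_+)=m_{22}^*$ at $z^*$, we obtain along the orbit
\begin{align}
q_2&=(\gamma+o(1))\sigma^k-(m_{22}^*+o(1))u,\label{e1}\\
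m_{21}&=-k(\gamma+o(1))\sigma^{k-1}+\mathcal O(u),\label{e2}\\
\dot m_{21}&=k(k-1)(\gamma+o(1))\sigma^{k-2}+\mathcal O(u)\quad\text{on $+$arcs}.\label{e3}
\end{align}
We distinguish five cases and show that only the first can occur.

\emph{Case 1: $m_{22}^*<0$.} Consider a late $+$arc that starts at $\sigma=\sigma_0$. There $q_2\le0$, so \eqref{e1} gives $\gamma<0$ and $u\le C\sigma_0^k$. By \eqref{e2}, $m_{21}>0$ at the start, which is therefore not an exit. By \eqref{e3}, $\dot m_{21}\le-c\sigma^{k-2}+C\sigma_0^k$ along the arc. On the first half of the arc we have $\sigma\ge\sigma_0/2$. Hence \eqref{ident} gives
\[
|\dot y(0)|-|\dot y(s)|\ge s^2\big(c\sigma_0^{k-2}-C\sigma_0^k\big)>0,
\]
which proves \eqref{ratio}.

\emph{Case 2: $m_{22}^*>0$.} At the end of a late $+$arc we have $q_2>0$, so \eqref{e1} gives $\gamma>0$ and $u\le C\sigma^k$. This bound holds along the whole arc, where $u$ is the same and $\sigma$ is larger. By \eqref{e2}, $m_{21}<0$ along the arc. This is impossible, because $q_2$ is larger at its end than at its start.

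\emph{Case 3: $m_{22}^*=0$, and either $q_1(z^*)>0$, or $z^*\in T$ and $m_{11}^*,m_{12}^*<0$.} Then $q_1\ge c\sigma$ at late times, by \eqref{qdot}. A $-$arc starts with $q_1\le0$, so there are no late $-$arcs, and all late $+$arcs begin at exits. On sliding arcs $1-p\le q_2/q_1$, and on $+$arcs $1-p=0$. Thus \eqref{e1} yields
\[
\frac{du}{d\sigma}\le C\sigma^{k-1}+\frac{u}{2\sigma}.
\]
Since $\sigma^{-1/2}u\to0$, integration gives $u\le C\sigma^k$. By \eqref{e2}, $m_{21}$ has a fixed sign at late times. It is negative at an exit, and we reach the same contradiction as in Case 2.

\emph{Case 4: $m_{22}^*=0$, $z^*\in T$ and $m_{11}^*>0$.} Fix a small $\kappa>0$. At the end of a late $+$arc of duration $s$ we have $q_1\ge m_{11}^*s/2$ and $q_2=o(s)$, so that
\begin{equation}\label{cone}
q_1>0,\qquad q_2\le\kappa q_1 .
\end{equation}
While \eqref{cone} holds, no $-$arc can start and $1-p\le\kappa$. By \eqref{qdot}, $\dot q_1\ge m_{11}^*/2$ and $\dot q_2=o(1)$. Hence \eqref{cone} persists and $q_1$ increases, which contradicts $q_1\to0$.

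\emph{Case 5: $m_{22}^*=0$, $z^*\in T$, and either $m_{11}^*=0$ or $m_{11}^*<0\le m_{12}^*$.} The second row of $M(z^*)$ vanishes, and its largest eigenvalue is $0$. A corresponding eigenvector is $(1,0)^\top$ or $(m_{12}^*,-m_{11}^*)^\top$, respectively. So $z^*\in S$, which is excluded.
\end{proof}

Suppose now that the orbit has infinitely many junctions. It then has infinitely many $+$arcs or infinitely many $-$arcs. By Lemma~\ref{zeno} and symmetry, it has infinitely many of both, $z^*\in T$, and there are no late exits. Hence there are no late entries either. This proves Lemma~\ref{null}(i).

Let $\mathcal P$ be the map that sends a crossing point to the next crossing point, where this is defined. It is an injective local diffeomorphism of $\Sigma$. Along a $\pm$arc, Liouville's formula gives
\[
|\det D\mathcal P|=\frac{|\dot y(\mathrm{start})|}{|\dot y(\mathrm{end})|}\exp\int\operatorname{div}Z_\pm\,dt .
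\]
The durations of the arcs have a finite sum. By \eqref{ratio}, the first crossing point of an orbit in $N$ with infinitely many junctions therefore belongs to one of the sets
\[
E_m=\big\{w:\ q(\mathcal P^jw)\to0,\ \text{ and }\ |\mathcal P^jw|\le m,\ |\det D\mathcal P^j(w)|\ge1/m\ \text{ for all }j\big\}.
\]
For every $j$ and every $\eta>0$, a change of variables gives
\[
\operatorname{vol}\{w\in E_m:|q(\mathcal P^jw)|<\eta\}\le m\operatorname{vol}\{w\in\Sigma:|w|\le m,\ |q(w)|<\eta\}.
\]
We let $j\to\infty$ and then $\eta\to0$. Since $T$ is null in $\Sigma$, so is $E_m$. Consequently the points of $N$ with infinitely many junctions form a null set in $\R^{n+1}$.

\subsection{Analysis of a final $\pm$arc}
If the last arc is a $\pm$arc, then $z^*\in\Sigma$ and $q_1q_2=0$ at $z^*$, since otherwise the orbit would continue by a crossing or an entry. By (N1), such points form a null set in $\Sigma$. Their orbits under $Z_\pm$ fill a null set in $\R^{n+1}$.

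Suppose that an orbit has only crossings up to a rational time $t$, which is not a junction time. The time-$t$ map is then a local diffeomorphism near its initial point. It follows that the points of $N\setminus\Sigma$ with finitely many junctions also form a null set.

\subsection{Analysis of a final sliding arc}
It remains to consider $N\cap\Sigma$. Here the orbit is a single sliding arc, and thus a piece of an orbit of $F$.

Suppose first that $z^*\notin T$, say $q_2=0<q_1$ at $z^*$. Then $m_{21}^*\le0$, and equality holds because $z^*$ is not an exit. So $F$ is tangent to the hypersurface $\{q_2=0\}$ of $\Sigma$ at $z^*$. The points of the arc are therefore critical values of the flow map $\{q_2=0\}\times\R\to\Sigma$ of $F$. They form a null set by Sard's theorem.

Now let $z^*\in T$. We use two standard results on equilibria of smooth vector-fields, see \cite[Chapter~5]{SSTC}.
\begin{enumerate}[label=(\Alph*),nosep]
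\item If some eigenvalue has positive real part, then the points whose forward orbits stay in a small neighborhood lie in a $C^1$ manifold of positive codimension.
\item If all eigenvalues are negative or zero, then there is a local $C^2$ center manifold, which contains all nearby equilibria. There is also a $C^1$ retraction $\pi$ of a neighborhood onto this manifold, which is a submersion and commutes with the local flow.
\end{enumerate}
In each case below, we cover the relevant equilibria by countably many such neighborhoods. An orbit converging to one of these equilibria eventually stays in one of the neighborhoods. As the flow preserves null sets, it suffices to argue there.

By (N1), there are local coordinates $(\xi,q)$ on $\Sigma$. In the variables $(\xi,\rho,p)$, the field $F$ becomes the smooth system consisting of \eqref{blow} and $\xi'=\rho\,D\xi\,X(z,p)$. Let $\lambda\le0$ be given by Lemma~\ref{dir}, and let $\tilde\lambda$ be the other eigenvalue of $M(z^*)$. Unless $M(z^*)$ is scalar, the orbit converges to an equilibrium $\mathbf e=(\xi^*,0,p^*)$ of this system. By \eqref{eig}, its eigenvalues are $\lambda$, $\tilde\lambda-\lambda$ and $n-2$ zeros.

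\emph{Case 1: $\tilde\lambda>\lambda$.} These orbits form a null set by (A).

\emph{Case 2: $\tilde\lambda\le\lambda<0$.} If $\tilde\lambda\ne\lambda$ and $m_{12}^*m_{21}^*\ne0$, then $0<p^*<1$ and the orbit would be captured. So $z^*$ belongs to the null subset of $T$ in (N4). We apply (B) to $F$ itself, for which $T$ is the center manifold. The orbits converging to $z^*$ lie in $\pi^{-1}(z^*)$, and the preimage of a null set under $\pi$ is null.

\emph{Case 3: $\tilde\lambda<\lambda=0$.} We apply (B) to the blown up system. The center manifold is a graph over $(\xi,\rho)$. The vector-field on it has the form $\rho\,G$, where $G=(D\xi\,X,\ell)$ is of class $C^2$. At $\mathbf e$ we have $\ell=0$, so $G$ is tangent to $\{\rho=0\}$. Moreover, $G(\mathbf e)\ne0$, because $X(z^*,p^*)\ne0$ by (N2) and $D_xq\,X(z^*,p^*)=M(z^*)e_{p^*}=0$.

The projection of our orbit under $\pi$ converges to $\mathbf e$. By the flow-box theorem, it lies on the $G$-orbit of $\mathbf e$. By Sard's theorem, the $G$-orbits that are somewhere tangent to $\{\rho=0\}$ fill a null subset of the center manifold. Its preimage under $\pi$ is null.

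\emph{Case 4: $\tilde\lambda=\lambda=0$.} Then $M(z^*)$ is nilpotent and belongs to $\overline\cF$. So $z^*\in S$, which is excluded.

This completes the proof of Lemma~\ref{null}.\qed

\section{Main results in the case of $C^1$ and $C^2$ systems}\label{s5}

For $n\ge4$ the set $S$ can be persistently nonempty, and for large $n$ it can contain tangencies of very high order. We now show that, in the classes $C^1$ and $C^2$, almost every orbit avoids it.

\begin{thm}\label{main3}
Let $n\ge1$ and $r\in\{1,2\}$. For a generic $Z\in\cX^r$, the orbit of almost every $z_0$ is globally regular or captured by a funnel point.
\end{thm}

The proof makes no use of the dynamics near $S$. Inside a ball of radius $\tau$, any solution is determined up to an error $\mathcal O(\tau^2)$ by the two times it spends following $Z_+$ and $Z_-$. A $C^2$-small perturbation in that ball moves $M$ by the much larger amount $c\tau$. Since $W$ has codimension two, the solution is then unlikely to meet $S$, however it switches.

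\subsection{Analysis on a short time interval}
Fix $R>0$ and a nondegenerate system. Put
\[
K=\{|z|\le R\},\qquad K'=\{|z|\le R+1\},\qquad H(z)=|y|+|q(z)|.
\]
By (N2), this system has an open neighborhood $\cU\subset\cX^2$, bounded in $C^2(K')$, on which
\begin{equation}\label{indep}
|s_1Z_+(z)+s_2Z_-(z)|\ge c_0|s|\qquad\text{for all }s\in\R^2\text{ and }z\in K'\text{ with }H(z)\le c_0,
\end{equation}
for some $c_0>0$. A Filippov solution satisfies
\begin{equation}\label{taylor}
z(t')=z(t)+s_1Z_+(z(t))+s_2Z_-(z(t))+\mathcal O(|t'-t|^2),\qquad s=\int_t^{t'}e_p\,dt'' .
\end{equation}
Consequently there is an $h>0$ such that, for all systems in $\cU$,
\begin{equation}\label{norec}
|z(t')-z(t)|\ge c\,|t'-t|\qquad\text{if }z(t)\in K,\ H(z(t))\le c_0\text{ and }|t'-t|\le h .
\end{equation}

\begin{proposition}\label{window}
Let $Z^0\in\cU$ be smooth, let $\cU'\subset\cU$ be a neighborhood of $Z^0$, and let $t_0\ge0$ and $d,\eta>0$. The amplitudes in \eqref{Theta} can be chosen so that $Z^0+\Theta\in\cU'$ for all outcomes, and so that for every $z_0\notin\Sigma$ the following event has probability less than $\eta$: the orbit of $z_0$ stays in $K$, satisfies $H\ge d$ on $[0,t_0]$, and breaks down in $S$ at a time $t^*\in(t_0,t_0+h]$.
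\end{proposition}

We start from very small amplitudes, and will replace $a_\tau$ by $b\tau^2$ at four scales. Each of these four terms has $C^2$-norm at most $Cb$. We can therefore fix $b>0$ so that $Z^0+\Theta\in\cU'$ whichever scales are chosen.

The \emph{stopped orbit} is the restriction of the orbit to the times $t<t^*$ for which $t\le t_0+h$, $z([0,t])\subset K$, and $H\ge d$ on $z([0,\min\{t,t_0\}])$. For $\omega,\kappa>0$, define the random sets
\begin{align*}
A_0(\omega,\kappa)&=\{z\in K:\ H\le\omega,\ |M|\le\omega\},\\
A_1(\omega,\kappa)&=\{z\in K:\ H\le\omega,\ \dist(M,W)\le\omega,\ |M|\ge\kappa\}.
\end{align*}
The first does not depend on $\kappa$. Put $W_0=\{0\}$ and $W_1=W$, so that $W_k$ has codimension at least $3-k$.

Fix $k\in\{0,1\}$ and $\kappa>0$. We say that a ball $B\in\mathcal B_\tau$ is
\begin{itemize}[nosep]
\item \emph{hit} if the stopped orbit meets $B\cap A_k(\tau^2,\kappa)$;
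\item \emph{tested} if the stopped orbit meets $2B$ and its first point there lies in $A_k(C_1\tau,\kappa/2)$.
\end{itemize}
Here $C_1$ is a large constant that depends only on $\cU$.

\begin{lemma}\label{onescale}
If $\tau$ is small enough and $a_\tau=b\tau^2$, then
\[
\mathbb P(B\text{ is hit})\le C\tau\,\mathbb P(B\text{ is tested})\qquad\text{for all }B\in\mathcal B_\tau .
\]
The constant depends only on $\cU$, $b$ and $\kappa$, and not on $z_0$ or the other amplitudes.
\end{lemma}

\begin{proof}
The functions $H$ and $M$ are uniformly Lipschitz on $K'$. So a ball that is hit is also tested, and on $2B$ we then have $H\le C\tau<\min\{c_0,d\}$.

Let $t_B$ be the first time at which the stopped orbit meets $2B$. If $B$ is tested, then $H(z(t_B))<d$, so $t_B>t_0$ and $z_B:=z(t_B)$ lies on the boundary of $2B$. Up to this time the orbit has avoided the support of the term containing $\theta_B$. Hence the event that $B$ is tested, the point $z_B$, and the values of $Z_\pm$, $q$ and $M$ at $z_B$ do not depend on $\theta_B$. We condition on all other coefficients and assume that $B$ is tested.

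Suppose that $B$ is hit at time $t$. By \eqref{norec}, $t-t_B\le C\tau$. By \eqref{taylor} and \eqref{qdot}, there is an $s\in\R^2$ with $|s|\le C\tau$ such that
\[
z(t)=z_B+s_1Z_+(z_B)+s_2Z_-(z_B)+\mathcal O(\tau^2),\qquad |q(z_B)+M(z_B)s|\le C\tau^2 .
\]
If $k=1$, then $|M(z_B)|\ge\kappa/2$, and the last inequality confines $s$ to a strip of width $C\tau^2$. In both cases, the possible values of $s$ are covered by $C\tau^{k-2}$ discs of radius $\tau^2$. We thus obtain at most $C\tau^{k-2}$ points $w\in B$, independent of $\theta_B$, such that $z(t)$ is within $C\tau^2$ of one of them. At that point,
\begin{equation}\label{close}
\dist(M(w),W_k)\le C\tau^2 .
\end{equation}

Fix one of the points $w$, and let a hat refer to the system with $\theta_B=0$. Since the cutoff equals $1$ on $B$,
\[
M(w)=\hat M(w)+b\tau\,L\big(\hat Z_+(w),\hat Z_-(w)\big)+\mathcal O(\tau^2).
\]
Here the $2\times(n+1)$ matrix $L$ consists, up to sign, of the linear coefficients of the $y$-components of $\theta_B$. By \eqref{indep}, the random $2\times2$ matrix $L(\hat Z_+,\hat Z_-)$ has bounded support and bounded density.

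We now use a theorem of Wongkew \cite{Won}. If $V\subset\R^4$ is algebraic of codimension $m$, then the points of a ball of radius $\varrho$ that are within distance $\omega\le\varrho$ of $V$ have volume at most $C\omega^m\varrho^{4-m}$, where $C$ depends only on the degree. It follows that \eqref{close} has probability at most $C\tau^{3-k}$. Summing over $w$ gives the conditional probability $C\tau^{k-2}\tau^{3-k}=C\tau$.
\end{proof}

An orbit meets about $1/\tau$ balls, so a single scale does not yet give a small probability. It does show that the orbit spends little time near $S$, and a second scale takes advantage of this.

\begin{proof}[Proof of Proposition~\ref{window}]
During a time interval of length $l$, the stopped orbit meets at most $C(1+l/\tau)$ of the doubled balls of scale $\tau$. A ball can only be tested during $(t_0,t_0+h]$. Lemma~\ref{onescale}, applied with $\kappa/2$ in place of $\kappa$, therefore shows that the expected number of hit balls of scale $\tau$ is at most $C$.

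Take a second scale $\tau'$ with $C_1\tau'\le\tau^2$, put $a_{\tau'}=b\tau'^2$, and use the parameter $\kappa$ at this scale. If $B'\in\mathcal B_{\tau'}$ is tested, then the first point of the orbit in $2B'$ belongs to $A_k(\tau^2,\kappa/2)$. It therefore lies in a hit ball $B$ of scale $\tau$. By \eqref{norec}, the stopped orbit is in $B$ only during an interval of length $C\tau$. So each such $B$ accounts for at most $C\tau/\tau'$ tested balls $B'$. By Lemma~\ref{onescale}, the expected number of hit balls of scale $\tau'$ is at most $C\tau'\cdot\tau/\tau'$. Hence
\begin{equation}\label{two}
\mathbb P\big(\text{the stopped orbit meets }A_k(\tau'^2,\kappa)\big)\le C\tau ,
\end{equation}
whatever the amplitudes at the other scales.

We first choose two scales for $k=0$ so that \eqref{two} is less than $\eta/2$, and let $\omega_0$ be the square of the smaller one. We then choose two still smaller scales for $k=1$ and $\kappa=\omega_0$ with the same property, and define $\omega_1\le\omega_0$ in the same way. On the event in the proposition, the stopped orbit converges to a point of $S$. It therefore meets
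\[
\{z\in K:\ H\le\omega_1,\ \dist(M,W)\le\omega_1\}\subset A_0(\omega_0,1)\cup A_1(\omega_1,\omega_0),
\]
and this has probability less than $\eta$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{main3}}
Let $\eta>0$, and let $\cU$ and $h$ be as above. We claim that if a smooth $Z^0\in\cU$ satisfies $\mu(\cG(R,t_0)_{Z^0})>1-\eta$, then some smooth $Z^1\in\cU$ satisfies
\begin{equation}\label{step}
\mu\big(\cG(R,t_0+h)_{Z^1}\big)>1-\eta .
\end{equation}

Choose a compact set $Q\subset\cG(R,t_0)_{Z^0}$ and $\eta'>0$ with $\mu(Q)>1-\eta+\eta'$. By Lemmas~\ref{pers} and~\ref{fun} and compactness, there are a neighborhood $\cU'\subset\cU$ of $Z^0$ and a $d>0$ with the following property. For every system in $\cU'$ and every $z_0\in Q$, the orbit leaves $K$, or is captured, or satisfies $t^*>t_0$ and $H\ge d$ on $[0,t_0]$.

Choose the amplitudes according to Proposition~\ref{window}, with $\eta'$ in place of $\eta$. Suppose that $z_0\in Q$ and $(Z^0+\Theta,z_0)\notin\cG(R,t_0+h)$. Then the orbit stays in $K$, satisfies $H\ge d$ on $[0,t_0]$, and breaks down in $(t_0,t_0+h]$ without being captured. By Proposition~\ref{kick}, it almost surely does so at a point of $S$. The probability of this is less than $\eta'$. By Fubini's theorem, some outcome $Z^1=Z^0+\Theta$ satisfies \eqref{step}.

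The hypothesis of the claim is trivially true for $t_0=0$. After finitely many steps we obtain a system $Z\in\cU$ with $\mu(\cG(R,R)_Z)>1-\eta$. Nondegenerate systems are dense and $\cU$ can be taken arbitrarily small. Hence, for $r\in\{1,2\}$, the open sets
\[
\{Z\in\cX^r:\ \mu(\cG(j,j)_Z)>1-2^{-j}\},\qquad j\in\mathbb N,
\]
are dense. For $Z$ in their intersection, almost every $z_0$ belongs to $\cG(j,j)_Z$ for all large $j$. Its orbit is then globally regular or captured.\qed

\section{Discussion}\label{s6}

We have shown that, for a generic system with one switching manifold, nonuniqueness on a set of positive measure has a single source, which can be recognized from first derivatives. Without funnel points, the choice of regularization does not affect the limit of almost any orbit on a compact time interval. With funnel points, Theorem~\ref{main3}, and Theorem~\ref{main2} for $n\le3$, show that the first singularity met by a typical orbit is a nondegenerate two-fold. Local studies of regularized two-folds, such as \cite{KH}, therefore address the right singularity in any dimension.

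The constants in Lemma~\ref{stab} depend on the time interval. There is thus no conflict with \cite{BS,K}, where smoothing and hysteresis differ in their long-time dynamics on small scales.

We do not know whether alternative (c) of Theorem~\ref{main2} can be removed when $r\ge3$ and $n\ge4$. This does not affect Theorem~\ref{main1}. The method of Section~\ref{s5} does not reach these cases, because a $C^3$-small perturbation at scale $\tau$ moves $M$ by less than the error $\mathcal O(\tau^2)$ in \eqref{taylor}. It would also be interesting to treat intersecting switching manifolds. The answer must be different there, since switching times can accumulate for an open set of orbits, as in the twisting controller \cite{Lev}.

\end{document}
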